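\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Eliminating the time discretization bias\\ for the supremum of rough Gaussian processes and fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

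\begin{abstract}\noindent
We show that the supremum $M$ of fractional Brownian motion, with any Hurst index $H\in(0,1)$, can be sampled exactly, in a running time with finite moments of all orders. The same holds for every $H$-H\"older, strongly locally nondeterministic Gaussian field on $[0,1]^d$ whose variance does not vanish. The algorithm uses only point evaluations of the mean and the covariance. For the crossing probability $w(b)=\PP(M>b)$ we prove that the smallest expected size of an adaptive grid with relative bias $\varepsilon$ is of exact order $(\log 1/\varepsilon)^{d/(2H)}$. Finally, given access to the marginal distributions, we construct an unbiased estimator of $w(b)$ whose relative variance and expected cost are bounded uniformly in $b$. Relative accuracy $\varepsilon$ then costs $O(\varepsilon^{-2})$ operations, for every threshold, roughness and dimension.
\end{abstract}

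\section{Introduction}

Let $(X_t)_{t\in D}$ be a continuous Gaussian field on $D=[0,1]^d$. The subject of this paper is its supremum and the corresponding crossing probability,
\[M:=\sup_{t\in D}X_t,\qquad w(b):=\PP(M>b).\]
The law of $M$ is known for only a few processes, so it is usually studied by simulating $X$ on a finite grid. The maximum over the grid is too small. When the paths are rough, with H\"older index $H<1$, this bias decays slowly: a regular grid of $n$ points leaves an error of roughly $n^{-H/d}$.

Bisewski, Crommelin and Mandjes \cite{BCM} showed for Brownian motion that the placement of the points matters. They constructed threshold-dependent grids of $O(\varepsilon^{-4})$ points with relative bias at most $\varepsilon$ for all $b$, and hence an estimator of $w(b)$ whose cost does not grow with $b$. For other processes, including fractional Brownian motion (fBM), they gave numerical evidence that such grids help. Their work leads to two questions. How small can the bias be made for a non-Markovian process if the grid is chosen in the best possible way? And can it be removed altogether at finite cost?

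\medskip
We answer both questions for H\"older fields that are strongly locally nondeterministic. This class contains fBM and the rough Mat\'ern fields. Our contributions are as follows. (i)~If the grid may depend on the values already observed, then an expected number of points of order $(\log1/\varepsilon)^{d/(2H)}$ is necessary and sufficient for relative bias $\varepsilon$; see Theorem~\ref{thm:grid}. (ii)~Our main result, Theorem~\ref{thm:exact}, is an algorithm whose output has \emph{exactly} the law of $M$ and whose running time has finite moments of all orders. In particular, the supremum and the first passage times of fBM can be simulated exactly for every $H$. (iii)~We give an unbiased estimator of $w(b)$ with relative variance and expected cost bounded uniformly in $b$; see Theorem~\ref{thm:rare}.

\medskip
Exact samplers of suprema are known for one-dimensional diffusions \cite{BR} and for stable processes \cite{GMU}. They rely on the Markov property or on independent increments. For fBM the lack of such a sampler is noted in \cite{BJ} as an obstacle to estimating Pickands' constant. The closest rigorous result that we know is the $\varepsilon$-strong algorithm of Chen, Dong and Ni \cite{CDN}, which builds on \cite{BPR,BCD}. It approximates an fBM path within $\varepsilon$ almost surely, at a cost of about $\varepsilon^{-1/H}$. This is too expensive even to decide whether $M>b$ in finite expected time, because accuracy $\varepsilon$ is needed with probability of order $\varepsilon$.

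Adaptive grids are well studied for Brownian motion. Calvin, Hefter and Herzwurm \cite{CHH} approximate $M$ at any polynomial rate, and Grill, Valko and Munos \cite{GVM} need only $O(\log^2(1/\varepsilon))$ points for accuracy $\varepsilon$. For fBM, Walter and Wiese \cite{WW} proposed an adaptive bisection with a small, numerically calibrated failure probability, and estimated its cost to be polylogarithmic. Our Algorithm~\ref{alg:search} is a search of the same kind. What is new is a bound on the number of near-maxima that needs no Markov property (Proposition~\ref{prop:near}), and a way to certify the result of the search without simulating the discarded parts of the path.

In rare event simulation, Adler, Blanchet and Liu \cite{ABL} estimate $w(b)$ for H\"older fields at a cost polynomial in $b$ and $1/\varepsilon$. Li and Liu \cite{LL} remove the dependence on $b$. Both papers also treat smooth fields, which we do not. Their implementable estimators, like that of \cite{BCM}, are biased, and each of the $\varepsilon^{-2}$ replications uses a grid whose size is a power of $1/\varepsilon$. We combine a change of measure in their spirit with the randomization of Rhee and Glynn \cite{RG}. The adaptive grid is what allows this randomization to have finite variance and finite cost at the same time.

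\medskip
Section~\ref{s:pre} contains the assumptions. Sections~\ref{s:grid}, \ref{s:exact} and~\ref{s:rare} treat the three contributions in turn, and Section~\ref{s:disc} discusses their limits. The proofs of the lemmas and of the proposition are deferred to Section~\ref{s:proofs}. The appendices check the assumptions in examples and collect standard Gaussian estimates.

\section{Preliminary results}\label{s:pre}

Let $\mu$, $R$ and $\sigma^2(t)=R(t,t)$ be the mean, covariance and variance of $X$, and put $X^\circ:=X-\mu$. Let $\tau$ be the lexicographically first maximizer of $X$. We write $|\cdot|$ for the maximum norm on $\R^d$, $B(t,r)$ for its open balls, and $\|\cdot\|_p$ for the $L^p(\PP)$ norm. The standard normal density and cdf are $\phi$ and $\Phi$, and $\Psi:=1-\Phi$. We put $x_\pm:=\max(\pm x,0)$. Positive constants $c,C,C_p$ may depend on the law of $X$ and change from line to line.

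Fix $H\in(0,1)$. We use the following assumptions.
\begin{enumerate}
\item[(A1)] There is $K>0$ with $\|X_t-X_s\|_2\le K|t-s|^H$ for all $s,t\in D$.
\item[(A2)] There are $\kappa>0$ and $o\in D$ such that, for $t\in D$ and $0<r\le|t-o|$,
\[\Var\big(X_t\mid X_s:\ s\in D,\ |s-t|\ge r\big)\ge\kappa^2r^{2H}.\]
\item[(A3)] There is a finite set $S\subset D$ with $\PP(\max_{s\in S}|R(\tau,s)|\le\eta)\le C\eta^c$ for all $\eta>0$.
\end{enumerate}
Note that (A1) for $X$ implies (A1) for both $X^\circ$ and $\mu$. Assumption (A2) is the strong local nondeterminism of Pitt \cite{Pitt}; the point $o$ allows the field to be pinned. Assumption (A3) follows from (A1) when $\sigma$ does not vanish. Appendix~\ref{a:examples} verifies all three assumptions for
\begin{itemize}
\item fBM with any $H$ and $d$, plus any drift from its Cameron--Martin space (for $d=1$ this includes all multiples of $t$ and of $t^{2H}$);
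\item stationary fields with spectral density comparable to $(1+|x|)^{-d-2H}$, such as the Ornstein--Uhlenbeck process and the Mat\'ern fields of smoothness $H$, plus any $H$-H\"older mean.
\end{itemize}

We use the usual cost model of exact simulation \cite{Dev}. Arithmetic, comparisons and rounding of real numbers, elementary functions, $\Phi$, $\Phi^{-1}$, uniform random numbers, and evaluations of $\mu$ and $R$ have unit cost. The algorithms are given $H$, $K$ and $S$. A path is generated one point at a time, each value being drawn from its conditional law given the earlier ones. Generating $n$ values costs $O(n^3)$.

Let $\cQ_k$ be the family of the $2^{kd}$ closed dyadic subcubes of $D$ of side $2^{-k}$, and let $v_Q$ be the lower corner of a cube $Q$. For a parameter $\lambda\ge1$ put
\begin{equation}\label{eq:rho}
\lambda_k:=2\sqrt d\,(\lambda+k),\qquad \rho_k:=\frac{2K\lambda_k2^{-kH}}{(1-2^{-H})^2},\qquad\omega_k:=5\rho_k .
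\end{equation}

\begin{definition}
Let $Z$ be a centered Gaussian field on $D$. For $Q\in\cQ_j$, $j\ge1$, with parent $Q'\in\cQ_{j-1}$, put $\Delta_Q:=Z(v_Q)-Z(v_{Q'})$. We call $Q$ an outlier of $Z$ if $|\Delta_Q|>\lambda_j\|\Delta_Q\|_2$.
\end{definition}

Outliers play the role of the record-breakers of \cite{BCD,CDN}.

\begin{lemma}\label{lem:osc}
Let $Z$ be a continuous centered Gaussian field satisfying {\rm(A1)}. The probability that $Z$ has an outlier is at most $e^{-d\lambda^2}$. If it has none, then $|Z_t-Z_s|\le\rho_k$ for all $k\ge0$, $Q\in\cQ_k$ and $s,t\in Q$.
\end{lemma}

\section{Adaptive grids}\label{s:grid}

\begin{definition}
An adaptive grid is a finite random set $T\subset D$ that is built point by point. Each new point, and the decision to stop, may depend on the values of $X$ at the earlier points and on independent randomness. Its relative bias is
\[\beta_T(b):=\PP\Big(\max_{t\in T}X_t\le b\ \Big|\ M>b\Big).\]
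\end{definition}

\begin{theorem}\label{thm:grid}
Assume {\rm(A1)} and {\rm(A2)}, and fix $b$ with $\PP(M<b)>0$. There are $c,C>0$, depending on $b$, such that the following holds for all sufficiently small $\varepsilon>0$.
\begin{enumerate}[(a)]
\item There is an adaptive grid with $\beta_T(b)\le\varepsilon$ and $\E|T|\le C(\log1/\varepsilon)^{d/(2H)}$.
\item Every adaptive grid with $\beta_T(b)\le\varepsilon$ has $\E|T|\ge c(\log1/\varepsilon)^{d/(2H)}$.
\end{enumerate}
\end{theorem}

For Brownian motion this is $\log(1/\varepsilon)$ points, against $\varepsilon^{-2}$ for the equidistant grid \cite[Proposition~1]{BCM}. The grid in (a) comes from the following search, which we use throughout the paper. Each dyadic cube $Q$ has a deterministic marked point $t_Q\in Q$. Until Section~\ref{s:rare} we take $t_Q=v_Q$.

\begin{algorithm}[Search of depth $n$ with parameter $\lambda$]\label{alg:search}
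Put $\cA_0:=\{D\}$. For $k=0,\dots,n$:
\begin{enumerate}
\item Evaluate $X(t_Q)$ for all $Q\in\cA_k$. Let $M_k$ be the largest value seen so far in this search.
\item If $k<n$, let $\cA_{k+1}$ consist of the children of those $Q\in\cA_k$ with $X(t_Q)+\omega_k\ge M_k$.
\end{enumerate}
\end{algorithm}

Call the search \emph{valid} if $\sup_QX\le X(t_Q)+\omega_k$ for all $k\le n$ and $Q\in\cA_k$. Let
\[N_k(\eta):=\#\{Q\in\cQ_k:\ \textstyle\sup_QX\ge M-\eta\}\]
be the number of near-maximal cubes. A valid search never discards a cube that contains $\tau$. Hence
\begin{equation}\label{eq:valid}
M_k\le M\le M_k+\omega_k\qquad\text{and}\qquad|\cA_{k+1}|\le2^dN_k(2\omega_k).
\end{equation}
The next result shows that there are very few near-maximal cubes. We allow two exceptional points so that we can later condition on one value of the field.

\begin{proposition}\label{prop:near}
Let $X$ have an arbitrary continuous mean, and let $X^\circ$ satisfy {\rm(A1)}. Suppose that the inequality in {\rm(A2)} holds whenever $0<r\le\min(1,|t-o_1|,|t-o_2|)$, for some $o_1,o_2\in\R^d$. Then, for all integers $k\ge0$, $p\ge1$ and all $0<\eta\le\frac12$,
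\[\|N_k(\eta)\|_p\le C_p\Big(1+2^k\big(\eta\sqrt{\log(1/\eta)}\big)^{1/H}\Big)^d,\]
where $C_p$ depends only on $p,d,H,K,\kappa$.
\end{proposition}

If $2\omega_k\le\frac12$, this gives $\|N_k(2\omega_k)\|_p\le C_p(\lambda+k)^{2d/H}$. If $2\omega_k>\frac12$, the same bound holds because $2^{kd}\le C(\lambda+k)^{d/H}$. So by (\ref{eq:valid}),
\begin{equation}\label{eq:size}
\Big\|\ind\{\text{the search is valid}\}\sum_{k\le n}|\cA_k|\Big\|_p\le C_p(\lambda+n)^a,\qquad a:=1+2d/H.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:grid}(a)]
Let $\lambda$ be an integer and $n=\lambda^2$. Run Algorithm~\ref{alg:search}, but stop as soon as $M_k>b$ or $M_k+\omega_k\le b$. By Lemma~\ref{lem:osc} the search is valid with probability at least $1-e^{-dn}$. A valid search can miss a crossing only if $b<M\le b+\omega_n$. Result B.II in Appendix~\ref{a:misc} gives $\PP(|M-b|\le\eta)\le C\eta$, and therefore $\beta_T(b)\le Ce^{-c\lambda^2}$. It remains to show that $\E|T|\le C\lambda^{d/H}$.

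Invalid searches contribute at most $2^{nd+1}e^{-dn}\le2$ to $\E|T|$. A valid search reaches level $k+1$ only if $|M-b|\le\omega_k$. By (\ref{eq:valid}) and the Cauchy--Schwarz inequality,
\[\E|T|\le3+C\sum_{k\ge0}\|N_k(2\omega_k)\|_2\min(1,\omega_k)^{1/2}.\]
Write $k=k_0+i$ with $k_0:=\lceil H^{-1}\log_2\lambda\rceil$. For $i\ge0$ we have $c2^{-iH}\le\omega_k\le C(1+i)2^{-iH}$. Thus $2\omega_k\le\frac12$ for $i\ge i_0$, where $i_0$ does not depend on $\lambda$. The terms with $i<i_0$ sum to at most $C2^{k_0d}\le C\lambda^{d/H}$. By Proposition~\ref{prop:near}, the others sum to at most $C\lambda^{d/H}\sum_{i\ge0}(1+i)^C2^{-iH/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grid}(b)]
Put $n:=\max(1,\E|T|)$ and $q:=\PP(M\le b)$. For $r=cn^{-1/d}$ there are at least $4n/q$ disjoint balls $B(t,r)$ with $t\in D$ and $|t-o|\ge r$. One of them meets $T$ with probability at most $q/4$. For this ball and a large constant $C_0$, the event
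\[\{M\le b,\ T\cap B(t,r)=\emptyset,\ X_t>-C_0\}\]
has probability at least $q/2$. Let $\psi$ be the function from Result B.I for this ball, and put $\theta:=(|b|+C_0)/(\kappa r^H)$. On the event above, the path $X+\theta\psi$ produces the same grid and the same observations as $X$, but it exceeds $b$ at $t$. So the grid misses a crossing of $X+\theta\psi$ with probability at least $q/2$. By (\ref{eq:CM}) and Cauchy--Schwarz, $(q/2)^2\le w(b)\beta_T(b)e^{\theta^2}\le\varepsilon\exp(Cn^{2H/d})$.
\end{proof}

\section{Exact simulation of the supremum}\label{s:exact}

We now come to the main result.

\begin{theorem}\label{thm:exact}
Assume {\rm(A1)} and {\rm(A3)}. Then Algorithm~\ref{alg:exact} below stops almost surely, and its output has exactly the law of $M$. If {\rm(A2)} holds as well, its running time has finite moments of all orders.
\end{theorem}

By self-similarity, the first passage time of one-parameter fBM over $b>0$ has the law of $(b/M)^{1/H}$. This gives the following.

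\begin{corollary}
For every $H\in(0,1)$, the supremum of fBM over $[0,1]$ and its first passage time over a given level can each be sampled exactly, in a running time with finite moments of all orders.
\end{corollary}

There are two obstacles. First, finitely many values of a path do not determine $M$. We therefore construct a random interval $I$ on which $M$ is conditionally uniform and which can be identified from approximations. Related devices are the series method \cite{Dev}, Wilson's layered coupling \cite{Wil}, and the localization in \cite{BZ}. Second, the search may be invalid, and we cannot afford to inspect the discarded cubes. We therefore split the path into its conditional mean, which can be checked deterministically, and a centered residual, whose outliers can be simulated directly.

\subsection*{An interval on which the supremum is uniform}

Let $g=(g_s)_{s\in S}$ be independent and uniform on $[-1,1]$, and put
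\[h(t):=\frac{\sum_{s\in S}g_sR(t,s)}{2\sum_{s\in S}\sigma(s)}.\]
For fixed $g$, $h(t)$ is the covariance of $X_t$ with a variable of variance at most $\frac14$. Hence $|h(t)-h(s)|\le\frac K2|t-s|^H$, and the kernel $R(s,t)-h(s)h(t)$ lies between $\frac34R$ and $R$ in the positive semidefinite order. Given $g$, let $Y$ be a Gaussian field with this covariance and mean $\mu$, and put $Y^\circ:=Y-\mu$. Then $Y$ satisfies (A1). If $X$ satisfies (A2), so does $Y$, with $\kappa/2$ in place of $\kappa$.

Let $\xi$ be standard normal and let $U,V$ be uniform on $(0,1)$, independent of each other and of $(g,Y)$. We realize the field as $X=Y+\xi h$; note that $X$ is independent of $g$. The function
\[G(u):=\sup_{t\in D}\big(Y_t+uh(t)\big)\]
is convex, and Lipschitz with a deterministic constant. We have $M=G(\xi)$, and almost surely $G'(\xi)$ exists and equals $h(\tau)$.

For $k\ge0$ let $J_k=[x_k,x_k+2^{-k})$ be the dyadic interval that contains $\xi$. Let $s_k^-$ and $s_k^+$ be the secant slopes of $G$ over the dyadic intervals of the same length immediately to its left and right. By convexity, $s_k^-\le G'\le s_k^+$ on $J_k$. Define
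\[\Theta(x,y,z):=\frac{(xy)_+|z|}{\max(|x|,|y|,|z|)^3},\qquad r_k:=\frac{\inf_{J_k}\phi}{\phi(\xi)}\,\Theta\big(s_k^-,s_k^+,G'(\xi)\big),\qquad\nu:=\min\{k:V<r_k\}.\]
Let $I$ be the largest interval of the form $U+2^{-j}[i,i+1)$, with integers $j\ge0$ and $i$, that contains $M$ and is contained in $G(J_\nu)$. For $m\ge1$ put
\[\cU_m:=\{\xi\}\cup\{x_k+i2^{-k}:\ 0\le k\le m,\ i=-1,0,1,2\},\]
and let $\epsilon_m$ be the value of $\omega_m$ for $\lambda=m+2+|\xi|$.

\begin{lemma}\label{lem:I}
Assume {\rm(A1)} and {\rm(A3)}.
\begin{enumerate}[(a)]
\item The interval $I$ is almost surely well defined. Given $I$, the supremum $M$ is uniform on $I$.
\item There is a procedure of cost $O(m)$ that takes $\xi,U,V$ and numbers $(\widehat G(u))_{u\in\cU_m}$, and returns an interval or `undecided'. If
\begin{equation}\label{eq:encl}
\widehat G(u)\le G(u)\le\widehat G(u)+\epsilon_m\qquad\text{for all }u\in\cU_m,
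\end{equation}
then any interval it returns equals $I$. Outside an event of probability at most $Ce^{-cm}$, it returns an interval for every input that satisfies {\rm(\ref{eq:encl})}.
\end{enumerate}
\end{lemma}

\subsection*{Certifying the search}

The next lemma uses the method of Karp and Luby \cite{KL} for sampling a union of events. A similar step for record-breakers appears in \cite{LBDM}.

\begin{lemma}\label{lem:test}
Let $Z$ be a centered Gaussian field with known covariance. Define its report to be `none' if $Z$ has no outlier. Otherwise the report is $(Z(v_Q))_{Q\in\cQ_j}$, where $j$ is the first level with an outlier. The report can be sampled exactly by generating a single Gaussian vector, whose random dimension has $L^p$ norm at most $C_p$, uniformly in $Z$ and $\lambda\ge1$.
\end{lemma}

Suppose that $Y^\circ$ has been generated at finitely many points. Let $\zeta_1,\zeta_2,\dots$ be the standardized innovations of these values, omitting those of conditional variance zero. The conditional mean of $Y^\circ$ is an explicit function $f=\sum_i\zeta_ie_i$, where $e_i(t)$ is the covariance of $Y_t$ with the $i$th innovation, computed with the points held fixed. Bessel's inequality gives $\sum_i(e_i(t)-e_i(s))^2\le K^2|t-s|^{2H}$. Thus
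\begin{equation}\label{eq:f}
|f(t)-f(s)|\le K\Lambda|t-s|^H,\qquad\Lambda^2:=\sum_i\zeta_i^2 .
\end{equation}
Because the search uses few points, $\Lambda$ is small, and $f$ can be bounded on a cube by few evaluations.

\begin{algorithm}[Exact sample of $M$]\label{alg:exact}
Draw $g,\xi,U,V$. All steps refer to one path of $Y^\circ$, whose generated values are recorded. In round $m=1,2,\dots$ put $\lambda:=m+2+|\xi|$ and proceed as follows.
\begin{enumerate}
\item For each $u\in\cU_m$, run Algorithm~\ref{alg:search} with depth $m$ on $Y+uh$. Let $\widehat G(u)$ be the largest value it finds.
\item Apply the procedure of Lemma~\ref{lem:I}(b). If it is undecided, start the next round.
\item Let $f$ and $\Lambda$ correspond to all values recorded so far. For every $k\le m$ and every $Q\in\cQ_k$ visited in Step~1, check that $f(t)-f(v_Q)\le2\rho_k$ on the regular grid in $Q$ of mesh $2^{-k}/\lceil(1+\Lambda)^{1/H}\rceil$. If a check fails, start the next round.
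\item Sample the report of $Z:=Y^\circ-f$ under its conditional law, using Lemma~\ref{lem:test}. If the report is `none', output a uniform point of the interval from Step~2 and stop. Otherwise record the values of $Y^\circ=f+Z$ at the reported points and start the next round.
\end{enumerate}
\end{algorithm}

The report `none' concerns infinitely many values of the path, and conditioning on it would destroy the Gaussian structure. The order of the steps ensures that the path is never used again after this report.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Consider an idealized version of the algorithm. The whole path $Y$ is drawn in advance and read at the requested points, and Step~4 reads $Z$ level by level until it finds an outlier, reporting `none' if there is none. A round that does not stop reads finitely many values, and each of its decisions depends only on values already read. So the conditional law of the path is always the Gaussian law given those values, and the innovations $\zeta_i$ are independent standard normals. In particular, after Step~1 the residual $Z$ is conditionally a centered Gaussian field satisfying (A1). By Lemma~\ref{lem:test}, the recorded values and the output have the same joint law in both versions. We analyze the idealized one.

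\emph{Exactness.} Suppose that the algorithm stops in round $m$, and let $Q\in\cQ_k$ be visited in that round. Step~3 and (\ref{eq:f}) give $\sup_Qf\le f(v_Q)+3\rho_k$. By Lemma~\ref{lem:osc}, $Z$ oscillates by at most $\rho_k$ on $Q$. Since $|u|\le|\xi|+2$ on $\cU_m$, the function $\mu+uh$ oscillates by at most $K\lambda2^{-kH}\le\rho_k$ on $Q$. Adding the three bounds shows that all searches of this round are valid. So (\ref{eq:encl}) holds, and the interval from Step~2 is $I$. Provided that the algorithm stops almost surely, its output has the law of $M$ by Lemma~\ref{lem:I}(a).

\emph{Number of rounds.} Suppose that round $m$ is reached, that neither $Y^\circ$ nor $Z$ has an outlier, and that the exceptional event of Lemma~\ref{lem:I}(b) does not occur. The searches are then valid, so Step~2 returns an interval. The function $f=Y^\circ-Z$ oscillates by at most $2\rho_k$ on every $Q\in\cQ_k$, so Step~3 is passed. Step~4 then stops the algorithm. Hence
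\begin{equation}\label{eq:rounds}
\PP(\text{round $m+1$ is reached})\le2e^{-m^2}+Ce^{-cm}.
\end{equation}

\emph{Running time.} Assume (A2). The searches of round $m$ are functions of $(g,\xi,Y)$, whether or not that round is reached. Each visits at most $2^{md+1}$ cubes and is valid with probability at least $1-e^{-m^2}$. We apply (\ref{eq:size}) conditionally on $(g,\xi)$, and Lemma~\ref{lem:test} to Step~4. It follows that the total number $n_m$ of cubes visited and points generated up to round $m$ satisfies $\|n_m\|_p\le C_pm^C$ for all $p$. The same bound holds for $\Lambda$, since $\Lambda^2\le n_m^2\sup_i\zeta_i^2/i$. The cost of round $m$ is at most a fixed polynomial in $m$, $n_m$ and $\Lambda$. By Cauchy--Schwarz and (\ref{eq:rounds}), the total cost has $L^p$ norm at most $\sum_mC_pm^Ce^{-cm/(2p)}<\infty$.
\end{proof}

\begin{remark}\label{rem:nec}
Assumption (A2) cannot be dropped from the last claim of Theorem~\ref{thm:exact}, whatever algorithm is used. Let $X_t=\zeta+\mu(t)$ with $\zeta$ standard normal, where either $\mu=0$ or $\mu(t)=(r^H-|t-t_0|^H)_+$. These fields satisfy (A1) with $K=1$, and (A3). The two laws of $M$ are at total variation distance at least $cr^H$. An algorithm that uses point evaluations and is exact for all these fields must therefore, when $\mu=0$, evaluate $\mu$ in $B(t_0,r)$ with probability at least $cr^H$. Summing over $cr^{-d}$ disjoint balls and letting $r\to0$ shows that its expected cost is infinite.
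\end{remark}

\section{Unbiased algorithm for estimation of $w(b)$}\label{s:rare}

For large $b$ an exact sample of $M$ rarely exceeds the threshold, so importance sampling is needed. Normalize $X$ so that $\max\sigma=1$. In this section no constant depends on $b$. Let $b\ge b_0$, where $b_0$ is a sufficiently large constant, and let the marked point $t_Q$ be a point of maximal variance in $Q$.

We start from a threshold-dependent grid. Put $\delta:=2^{-\lceil H^{-1}\log_2b\rceil}$, so that $\frac12\le b\delta^H\le1$, and divide $D$ into the \emph{cells} $Q_i:=\delta(i+D)$, $i\in\{0,\dots,\delta^{-1}-1\}^d$. Write
\[t_i:=t_{Q_i},\quad\sigma_i:=\sigma(t_i),\quad\tilde\sigma_i:=\max(\sigma_i,\tfrac12),\quad u_i:=\frac{b-\mu(t_i)}{\tilde\sigma_i},\quad p_i:=\Psi(u_i),\quad\bar w:=\sum_ip_i .\]
Then $u_i\in[b/2,3b]$. Each cell contains a point at distance at least $\delta/2$ from $o$, so (A2) gives $\sigma_i\ge c/b$. We need the following access to the marginal distributions.
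\begin{enumerate}
\item[(A4)] The points $t_Q$ can be computed at bounded cost. For each $b\ge b_0$, an index $i$ can be drawn at bounded cost with known probabilities $\pi_i\ge c\,p_i/\bar w$.
\end{enumerate}
We allow $\sum_i\pi_i<1$; if no cell is drawn, the estimator below is set to $0$. Assumption (A4) holds for fBM and for fields with constant mean and variance; see Appendix~\ref{a:examples}. In general its second part can be met by tabulating the $O(b^{d/H})$ numbers $p_i$ once, before the replications start.

\begin{theorem}\label{thm:rare}
Assume {\rm(A1)--(A4)}. There is a constant $C$ such that, for every $b\in\R$, one can generate at expected cost at most $C$ a random variable $\widehat w(b)$ with
\[\E\,\widehat w(b)=w(b)\qquad\text{and}\qquad\E\,\widehat w(b)^2\le C\,w(b)^2 .\]
\end{theorem}

Averaging independent copies and applying Chebyshev's inequality gives the following.

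\begin{corollary}
Under {\rm(A1)--(A4)}, for all $b\in\R$ and $\varepsilon,\alpha\in(0,1)$, one can estimate $w(b)$ within relative error $\varepsilon$, with probability at least $1-\alpha$, at expected cost at most $C/(\alpha\varepsilon^2)$.
\end{corollary}

Put $y_i:=b(X(t_i)-b)$ and $\bar y_i:=b(\sup_{Q_i}X-b)$. Say that $i$ \emph{beats} $j$ if $y_i>y_j$, or if $y_i=y_j$ and $i\le j$ lexicographically. For an integer $m\ge1$, the \emph{$m$-search of cell $j$} is Algorithm~\ref{alg:search} applied to $bX$ on $Q_j$, rescaled to the unit cube, with depth $m$ and $\lambda=m^5$. It is aborted after $\lceil m^{5a+1}\rceil$ evaluations. Let $\chi_{i,m}$ be the indicator that $i$ beats every $j$ with $|j-i|\le m$ and that the $m$-search of one of these cells finds a point with $X_t>b$. Put $\chi_{i,1/2}:=0$.

\begin{algorithm}[Unbiased estimator for $b\ge b_0$]\label{alg:rare}
Let $a':=3(d+5a+1)$ and $\vartheta:=2^{-a'-1}$.
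\begin{enumerate}
\item Draw independently $i$ from $\pi$, $y$ from the density $\frac14e^{-|y|/2}$, and an integer $l\ge0$ with probability $(1-\vartheta)\vartheta^l$.
\item Put $z:=b+y/b-\mu(t_i)$ and $W:=4e^{|y|/2}\phi(z/\sigma_i)/(b\sigma_i\pi_i)$.
\item On one path of $X$ conditioned on $y_i=y$, compute and output
\[\widehat w(b):=W\,\frac{\chi_{i,2^l}-\chi_{i,2^{l-1}}}{(1-\vartheta)\vartheta^l}.\]
\end{enumerate}
\end{algorithm}

The estimates in the next lemma are of the kind used in the double sum method \cite{Pit}.

\begin{lemma}\label{lem:cells}
For $b\ge b_0$, $s\ge0$ and all cells $i,j$, possibly equal:
\begin{enumerate}[(a)]
\item $\PP(\bar y_i>-s,\ \bar y_j>-s)\le C(p_i+p_j)\exp(Cs-c|i-j|^{2H})$;
\item $\PP(\bar y_i>0,\ y_i\le-s)\le Cp_ie^{-9s}$ and $\PP(y_i>s)\le Cp_ie^{-cs}$;
\item $c\bar w\le w(b)\le C\bar w$ and $\sum_{i:\,\sigma_i<1/2}p_i\le e^{-b}\bar w$;
\item $W\le C\bar w\,e^{8y_-}$.
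\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:rare}]
For $b<b_0$ use the indicator that an exact sample of $M$ exceeds $b$. Its second moment is at most $w(b)^2/w(b_0)$. For $b\ge b_0$ use Algorithm~\ref{alg:rare}. Given $l$, it costs at most $C2^{la'}$, so its expected cost is bounded.

Let $\E^*$ denote expectation under the law of $(i,X)$ in the algorithm. By the definition of $W$, we have $\E^*[WF(i,X)]=\sum_i\E F(i,X)$ for $F\ge0$. Let $\chi_i$ be the indicator that $M>b$ and that $i$ beats all cells. Then $\sum_i\chi_i=\ind\{M>b\}$, so $\E^*[W\chi_i]=w(b)$. We will show that
\begin{equation}\label{eq:goal}
\E^*[W^2\chi_i]\le C\bar w^2,\qquad\E^*[W^2(\chi_{i,m}-\chi_i)^2]\le C_p\bar w^2m^{-p}\quad\text{for all }m,p\ge1 .
\end{equation}
Given (\ref{eq:goal}), the series for $\E\,\widehat w(b)$ converges absolutely and telescopes to $w(b)$. Moreover $\E\,\widehat w(b)^2\le C_p\bar w^2\sum_l\vartheta^{-l}2^{-lp}$. Taking $p>a'+1$ and using Lemma~\ref{lem:cells}(c) then proves the theorem.

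If $\chi_i=1$ or $\chi_{i,m}=1$, there is a cell $j$ with $\bar y_j>0$ and $y_j\le y_i$. In the second case $|j-i|\le m$, and the first case occurs for at most one $i$. By parts (d) and (b) of Lemma~\ref{lem:cells}, for $s\ge0$,
\begin{equation}\label{eq:low}
\E^*[W^2(\chi_i+\chi_{i,m});\,y_i\le-s]\le Cm^d\bar w\sum_j\E[e^{-8y_j};\,\bar y_j>0,\ y_j\le-s]\le Cm^d\bar w^2e^{-s}.
\end{equation}
On $\{y_i>0\}$ we have $W\le C\bar w$. So (\ref{eq:low}) with $s=0$ proves the first bound in (\ref{eq:goal}), and also the second for bounded $m$.

Now fix $q>0$, put $s:=q\log m$, and let $m$ be so large that $s\le m$. The right side of (\ref{eq:low}) is then $C\bar w^2m^{d-q}$. By Lemma~\ref{lem:cells}(d), the contribution of $\{y_i>-s\}$ to the second expectation in (\ref{eq:goal}) is at most
\[C\bar w\,e^{8s}\sum_i\PP(y_i>-s,\ \chi_{i,m}\ne\chi_i).\]
Since $q$ is arbitrary, it suffices to bound this sum by $C_p\bar we^{Cs}m^{-p}$ for every $p$, with $C$ independent of $p$. We split the event into four cases, each excluding the earlier ones. We use repeatedly that $\PP(y_i>-s)\le Cp_ie^{Cs}$, by Lemma~\ref{lem:cells}(a).

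\emph{Case 1: $\bar y_j>-s$ for some $j$ with $|j-i|>m$.} By Lemma~\ref{lem:cells}(a), this contributes at most $C\bar w\exp(Cs-cm^{2H})$.

\emph{Case 2: either $y_i>m$, or both $\sigma_i<\frac12$ and $m<b$.} By parts (b) and (c), this contributes at most $C\bar we^{Cs-cm}$.

\emph{Case 3: for some $j$ with $|j-i|\le m$, the $m$-search is invalid or aborted.} Now $|y_i|\le m$ and $\sigma_i^{-1}\le Cm$. Condition on $y_i$. The centered part of $bX$ on the rescaled cell $Q_j$ satisfies the assumptions of Proposition~\ref{prop:near} with constants $K$ and $\kappa/2$. Its exceptional points are the images of $o$ and $t_i$. The conditional mean of $bX_t$ is
\[\widetilde\mu(t)=b\mu(t)+bz\sigma_i^{-2}R(t,t_i),\qquad z=b+y_i/b-\mu(t_i)\in[-m/b,\,Cbm].\]
Let $Q\subset Q_j$ be a dyadic cube of side $\delta2^{-k}$, and let $t\in Q$. We claim that
\begin{equation}\label{eq:drift}
\widetilde\mu(t)-\widetilde\mu(t_Q)\le Cm^42^{-kH}.
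\end{equation}
The term $b\mu$ contributes at most $K2^{-kH}$. If $z<0$, then $b|z|\le m$ and the claim follows from $|R(t,t_i)-R(t_Q,t_i)|\le K2^{-kH}$. If $z\ge0$, put $\varrho(t):=\|X^\circ_t-X^\circ_{t_i}\|_2$, so that $2R(t,t_i)=\sigma^2(t)+\sigma_i^2-\varrho^2(t)$. We have $\sigma(t)\le\sigma(t_Q)$, $|\varrho(t)-\varrho(t_Q)|\le K2^{-kH}/b$, and $\varrho\le2Km/b$ on $Q_j$. Hence $R(t,t_i)-R(t_Q,t_i)\le2K^2m2^{-kH}/b^2$, which proves (\ref{eq:drift}).

As $\lambda=m^5$, the right side of (\ref{eq:drift}) is at most $\rho_k$ for large $m$. By Lemma~\ref{lem:osc}, the full search is then valid with conditional probability at least $1-e^{-m^{10}}$. By (\ref{eq:size}) and Markov's inequality, it is valid and exceeds its budget with conditional probability at most $C_pm^{-p}$, for every $p$. Summing over the at most $(2m+1)^d$ cells $j$ and then over $i$, Case~3 contributes at most $C_p\bar we^{Cs}m^{-p}$ for every $p$.

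\emph{Case 4: none of the above.} The cells with $|j-i|>m$ contain no crossing and are beaten by $i$. So $\chi_{i,m}\ne\chi_i$ means that $\chi_i=1$ while all searches miss the crossing. These searches are valid and complete, so $b<M\le b+\omega_m/b$ by (\ref{eq:valid}). Here $\omega_m\le Cm^52^{-mH}$. Since $\sum_i\chi_i\le1$, Result B.II bounds the contribution by $C\omega_mw(b)\le C_p\bar wm^{-p}$.
\end{proof}

\section{Concluding remarks and discussion}\label{s:disc}

For the fields considered here, the discretization bias can be removed at bounded expected cost, both in sampling $M$ and in estimating $w(b)$ at any threshold. The roughness that makes fixed grids inaccurate also makes this possible: by (A2) the field has fresh randomness at every place and scale, and this keeps near-maxima rare.

Our results concern orders of complexity in the real-number model. The constants in (\ref{eq:rho}) and in Algorithm~\ref{alg:rare} were chosen to keep the proofs short. They are far too conservative for practical use, and we have not studied tuning or rounding errors. The estimator of Theorem~\ref{thm:rare} can take negative values. Differentiable fields do not satisfy (A2) with $H<1$, and Remark~\ref{rem:nec} shows that some substitute for this assumption is needed. It also remains open whether $M$ can be sampled exactly given $M>b$ at a cost that is bounded in $b$.

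\section{Proofs of Lemmas \ref{lem:osc}--\ref{lem:cells} and Proposition \ref{prop:near}}\label{s:proofs}

\begin{proof}[Proof of Proposition \ref{prop:near}]
We first show by induction on $p\ge0$ that, for every $\gamma>0$,
\begin{equation}\label{eq:claim}
\sup_{k\ge1}\E\,N_k\big(\gamma2^{-kH}/\sqrt k\big)^p\le C(p,\gamma,d,H,K,\kappa).
\end{equation}
The idea is that a cheap local shift moves the maximizer next to any given near-maximal cube, while the maximizer can be next to only a bounded number of cubes.

The case $p=0$ is trivial, so let $p\ge1$. Fix an integer $\ell\ge2$ with $\kappa\ell^H\ge2K$, and put
\[r:=\ell2^{-k},\qquad\eta:=\frac{\gamma2^{-kH}}{\sqrt k},\qquad\theta:=\frac{2\gamma}{K\sqrt k},\qquad\eta':=\big(1+4(2\ell)^H\big)\eta .\]
If $r>\frac12$, then $N_k\le(2\ell)^d$, so assume $r\le\frac12$. Write $N(x)$ and $N'(x)$ for $N_k(\eta)$ and $N_k(\eta')$ evaluated on a path $x$. Any point lies in $B(v_Q,r)$ for at most $(2\ell)^d$ cubes $Q\in\cQ_k$. In particular, all but $2(2\ell)^d$ cubes are \emph{regular}, meaning that $o_1,o_2\notin B(v_Q,r)$.

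For a regular $Q$, let $\zeta_Q$ and $\psi_Q$ be given by Result B.I for the ball $B(v_Q,r)$. Since $\psi_Q(v_Q)\ge2K2^{-kH}$, the H\"older bound gives $\theta\psi_Q\ge2\eta$ on $Q$. The function $\psi_Q$ vanishes at a point of $D$ at distance exactly $r$ from $v_Q$, so also $|\theta\psi_Q|\le2(2\ell)^H\eta$ on $D$. The second bound gives $N(X)\le N'(X+\theta\psi_Q)$. By the first, if $\sup_QX\ge M-\eta$, then $X+\theta\psi_Q$ exceeds $M$ somewhere, so all its maximizers lie in $B(v_Q,r)$. Therefore
\[\ind\{\textstyle\sup_QX\ge M-\eta\}\,N(X)^{p-1}\le F_Q(X+\theta\psi_Q),\qquad F_Q(x):=\ind\{\tau(x)\in B(v_Q,r)\}\,N'(x)^{p-1}.\]
Summing over $Q$ and using (\ref{eq:CM}),
\[\E N^p\le2(2\ell)^d\,\E(N')^{p-1}+\sum_{Q\text{ regular}}\E\big[F_Q(X)e^{\theta\zeta_Q}\big].\]
Split each term according to whether $\zeta_Q\le z:=2\sqrt{dpk}$. We have $\sum_QF_Q\le(2\ell)^d(N')^{p-1}$ and $F_Q\le2^{kd(p-1)}$. By Cauchy--Schwarz, $\E[e^{\theta\zeta_Q};\zeta_Q>z]\le e^{\theta^2-dpk}$. Hence
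\[\E N^p\le(2\ell)^d(2+e^{\theta z})\,\E(N')^{p-1}+e^{\theta^2}.\]
Both $\theta$ and $\theta z$ are bounded in $k$, so (\ref{eq:claim}) follows from the induction hypothesis.

Now let $0<\eta\le\frac12$, and let $j\ge1$ be the largest integer with $2^{-jH}/\sqrt j\ge\eta$. Then $j\le C\log(1/\eta)$, and maximality gives $2^{-jH}\le C\eta\sqrt{\log(1/\eta)}$. By (\ref{eq:claim}), $\|N_j(\eta)\|_p\le C_p$. The parent of a near-maximal cube is near-maximal, and so is at least one of its children. Thus $N_k(\eta)\le\max(1,2^{(k-j)d})N_j(\eta)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:osc}]
A cube of level $j$ is an outlier with probability $q_j:=2\Psi(\lambda_j)\le e^{-2d(\lambda+j)^2}$, or with probability $0$ if $\|\Delta_Q\|_2=0$. Since $(\lambda+j)^2\ge4j$,
\begin{equation}\label{eq:qj}
2^{j(d+1)}q_j\le e^{-d(\lambda+j)^2}.
\end{equation}
A union bound gives the first claim. For the second, let $t\in Q\in\cQ_k$ and follow nested dyadic cubes from $Q$ down to $t$. If there is no outlier, then
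\[|Z_t-Z(v_Q)|\le\sum_{j>k}K\lambda_j2^{-jH}\le K\lambda_k2^{-kH}\sum_{i\ge1}(1+i)2^{-iH}\le\rho_k/2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:I}]
Call a nonnegative random variable \emph{tame} if, for some $c,C>0$ and all $\eta>0$, it is at most $\eta$ with probability at most $C\eta^c$. Products and minima of two tame variables are tame. Given $X$, the variable $h(\tau)$ is a linear combination of independent uniforms, and its density is at most $C/\max_{s\in S}|R(\tau,s)|$. By (A3), $|G'(\xi)|=|h(\tau)|$ is tame.

For fixed $G$, the sum of $s_k^+-s_k^-$ over all dyadic intervals of length $2^{-k}$ telescopes, and is at most four times the Lipschitz constant of $G$. Each interval contains $\xi$ with probability at most $2^{-k}$. Hence
\begin{equation}\label{eq:slopes}
\E(s_k^+-s_k^-)\le C2^{-k}.
\end{equation}
Also $\E[1-\inf_{J_k}\phi/\phi(\xi)]\le C2^{-k}$, and $1-\Theta(x,y,z)\le C(y-x)/|z|$ for $x\le z\le y$. It follows that
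\[\PP(\nu>k)\le\E(1-r_k)\le\PP\big(|G'(\xi)|\le2^{-k/2}\big)+C2^{-k/2}.\]
So $\nu$ is finite and $2^{-\nu}$ is tame.

(a) Condition on $G$, and fix a dyadic interval $J$ of length $2^{-k}$. Since $G'(\xi)$ lies between $s_j^-$ and $s_j^+$, it does not affect the denominator of $\Theta$. Thus, for $\xi\in J$ and $j\le k$, $r_j$ is a constant multiple of $|G'(\xi)|/\phi(\xi)$. So is $\PP(\nu=k\mid G,\xi)=(r_k-\max_{j<k}r_j)_+$. Given $\nu=k$ and $J_\nu=J$, the density of $\xi$ is therefore proportional to $|G'|$ on $J$. On this event $s_k^-s_k^+>0$, so $G$ is strictly monotone on $J$, and $M=G(\xi)$ is uniform on $G(J)$. Given also $U$, the maximal intervals $U+2^{-j}[i,i+1)$, $j\ge0$, contained in $G(J)$ partition it up to a null set. This proves (a).

(b) We first show that all comparisons that define $I$ have tame margins. We have $V<r_\nu\le\min|s_\nu^\pm|/\max|s_\nu^\pm|$, so $|G'|\ge V|G'(\xi)|$ on $J_\nu$. The length of $G(J_\nu)$ is thus at least $2^{-\nu}V|G'(\xi)|$, which is tame. Since $M$ is conditionally uniform on $G(J_\nu)$, its distance to the endpoints is tame. Hence the length $2^{-j_I}$ of $I$ is tame. Let $\gamma_1:=\min_{k\le\nu}|V-r_k|$. Let $\gamma_2$ be the least distance from $M$ and the two endpoints of $G(J_\nu)$ to the lattice $U+2^{-j_I}\Z$. The $r_k$ are independent of $V$, and these three points are independent of $U$. So, for every $n$,
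\[\PP(\gamma_1\le\eta)\le\PP(\nu>n)+2(n+1)\eta,\qquad\PP(\gamma_2\le\eta)\le\PP(j_I>n)+6\cdot2^n\eta .\]
Taking $n=\lceil\frac12\log_2(1/\eta)\rceil$ shows that $\gamma_1$ and $\gamma_2$ are tame.

The procedure is interval arithmetic. Put $n:=\lfloor mH/2\rfloor$. From (\ref{eq:encl}) compute enclosing intervals for $s_k^\pm$, $k\le n$, and for $G'(\xi)\in[s_n^-,s_n^+]$. Their lengths are at most $\epsilon':=2^{n+2}\epsilon_m+s_n^+-s_n^-$. Enclosing the numerator and denominator of $\Theta$ separately, and intersecting with $[0,1]$, gives enclosures of the $r_k$ of length at most $C\epsilon'/|G'(\xi)|$. Compare $V$ with these for $k=0,\dots,n$ until $\nu$ is found. The input then provides enclosures of length $\epsilon_m$ for $M$ and for the endpoints of $G(J_\nu)$. As long as these avoid $U+2^{-j}\Z$, they determine the interval of level $j$ that contains $M$, and whether it lies in $G(J_\nu)$. Try $j=0,\dots,m$ and return the first interval that does. Return `undecided' if a comparison is ambiguous or a range is exhausted.

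Under (\ref{eq:encl}), any returned interval is $I$. An interval is returned if $\nu\le n$, $j_I\le m$, $\epsilon_m<\gamma_2$ and $C\epsilon'<\gamma_1|G'(\xi)|$. By (\ref{eq:slopes}), $\E\epsilon_m\le\E\epsilon'\le Cm2^{-mH/2}$. Markov's inequality and tameness show that each of the four conditions fails with probability at most $Ce^{-cm}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:test}]
Order the cubes by level, and lexicographically within each level. Draw $j\ge1$ with probability $2^{-j}$. Continue with probability $2^{j(d+1)}q_j$, which is at most $1$ by (\ref{eq:qj}), and choose $Q$ uniformly from $\cQ_j$. If $\|\Delta_Q\|_2>0$, draw $\Delta_Q$ conditioned on $Q$ being an outlier, and then draw the Gaussian vector $\mathbf z:=(Z(v_{Q'}))_{Q'\in\cQ_j}$ given $\Delta_Q$. This vector determines all outliers of level at most $j$. Report $\mathbf z$ if $Q$ is the first outlier. In all other cases report `none'.

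Each $Q\in\cQ_j$ is chosen with probability $q_j$. So, for a Borel set $E$, the probability of choosing $Q$ and reporting a vector in $E$ is
\[q_j\,\PP(Q\text{ is the first outlier},\ \mathbf z\in E\mid Q\text{ is an outlier})=\PP(Q\text{ is the first outlier},\ \mathbf z\in E).\]
Summing over $Q$ shows that the report has the right law. A vector of dimension $2^{jd}$ is generated with probability at most $e^{-j^2}$, which gives the moment bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cells}]
(a) Consider $Z(t,t'):=\frac12(X^\circ_t/\tilde\sigma_i+X^\circ_{t'}/\tilde\sigma_j)$ on $Q_i\times Q_j$. On the event in question, $\sup Z>u-2(s+K)/b$, where $u:=\min(u_i,u_j)$. One of $t,t'$ is at distance at least $|t-t'|/2$ from $o$. By the parallelogram law and (A2),
\[\Var Z(t,t')\le1-\tfrac14\Var(X_t/\tilde\sigma_i-X_{t'}/\tilde\sigma_j)\le v^2:=1-c\,\delta^{2H}(|i-j|-1)_+^{2H},\]
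where $c$ is so small that $v\ge\frac12$. Apply Result B.III. Since $\Psi(x)e^{x^2/2}$ is decreasing, $\Psi(u/v)\le\Psi(u)e^{-u^2(1-v^2)/2}$. As $u^2\delta^{2H}\ge c$, (a) follows.

(b) The second bound is Result B.III for $X^\circ/\tilde\sigma_i$. For the first, put
\[Z_t:=\big(X^\circ_t+72(X^\circ_t-X^\circ_{t_i})\big)/\tilde\sigma_i,\qquad t\in Q_i.\]
On the event in question, $\sup Z>u_i+(72s-C)/b$. Since $t_i$ maximizes the variance on $Q_i$,
\[2\Cov(X_t,X_t-X_{t_i})=\sigma^2(t)-\sigma_i^2+\Var(X_t-X_{t_i})\le K^2/b^2 .\]
Thus $\Var Z_t\le v^2:=1+C/b^2$, and $v\le2$ for large $b_0$. By (\ref{eq:haz}), $\Psi(u_i/v)\le Cp_i$. Result B.III gives the claim.

(c) We have $\bar w\ge\Psi(b+\max|\mu|)$. There are at most $Cb^{d/H}$ cells, and those with $\sigma_i<\frac12$ have $p_i\le\Psi(2b-2\max|\mu|)$. This gives the last claim. The bound $w(b)\le C\bar w$ follows from (a) with $i=j$. Finally, $N:=\#\{i:y_i>0\}$ satisfies $\E N\ge\bar w/2$, and $\E N^2\le C\bar w$ by (a). So $w(b)\ge(\E N)^2/\E N^2\ge c\bar w$.

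(d) The function $x\mapsto x^{-1}\phi(z/x)$ increases on $(0,|z|]$. Hence $\sigma_i^{-1}\phi(z/\sigma_i)\le2\phi(z/\tilde\sigma_i)$ if $|z|\ge\frac12$. If $|z|<\frac12$, then $y\le-b$, and $\sigma_i^{-1}\le Cb\le Ce^{y_-}$. In both cases,
\[\sigma_i^{-1}\phi(z/\sigma_i)\le Ce^{y_-}\phi(z/\tilde\sigma_i)\le Ce^{y_-}\phi(u_i)\exp\Big(-\frac{u_i}{b\tilde\sigma_i}\,y\Big).\]
Now use $u_i/(b\tilde\sigma_i)\in[\frac12,6]$, $\phi(u_i)\le Cbp_i$ and $\pi_i\ge cp_i/\bar w$.
\end{proof}

\appendix

\section{Verification of the assumptions}\label{a:examples}

\emph{Assumptions (A1) and (A2).} For the examples of Section~\ref{s:pre}, (A1) is immediate; note that Cameron--Martin functions are $H$-H\"older. For fBM, (A2) with $o=0$ is due to Pitt \cite{Pitt}. In the stationary case, take a smooth $\psi$ supported in $B(0,1)$ with $\psi(0)=1$. The lower bound on the spectral density shows that $\psi((\cdot-t)/r)$ has Cameron--Martin norm at most $Cr^{-H}$ for $r\le1$. By Cauchy--Schwarz, $1\le Cr^{-H}\|X^\circ_t-\sum_kc_kX^\circ_{s_k}\|_2$ whenever all $|s_k-t|\ge r$. This is (A2).

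\emph{Assumption (A3).} If $\sigma\ge\sigma_0>0$, choose $S$ so that each $t$ has a point $s\in S$ with $K|t-s|^H\le\sigma_0/2$. Then $R(t,s)\ge\sigma_0^2/2$. For fBM let $S$ consist of $s=(1,\dots,1)$, so that $R(t,s)\ge|t|^{2H}/2$. By self-similarity,
\[\PP(|\tau|\le r)\le\PP(M\le r^{H/2})+\PP(M>r^{-H/2}).\]
Molchan \cite{Mol} proved for $d=1$ that $\PP(M\le x)=x^{(1-H)/H+o(1)}$ as $x\downarrow0$. Restriction to an edge of $D$ gives the same upper bound for all $d$, and (A3) follows. By (\ref{eq:CM}) and Cauchy--Schwarz, (A3) is preserved when a Cameron--Martin drift is added. For $d=1$ the Cameron--Martin space consists of the fractional integrals of order $H+\frac12$ of $L^2$ functions \cite{DU}, so it contains $t^\gamma$ for all $\gamma>H$.

\emph{Assumption (A4).} For constant mean and variance take $t_Q=v_Q$ and $\pi$ uniform. Next let $\mu=0$ and $c|t-t^*|^\gamma\le1-\sigma(t)\le C|t-t^*|^\gamma$, and suppose the $t_Q$ are known. Normalized fBM is of this form, with $\gamma=1$ and $t_Q$ the upper corner of $Q$. Let $t^*\in Q_{i^*}$ and $L:=\max(1,b^{-2/\gamma}/\delta)$. The cells that meet $B(t^*,b^{-2/\gamma})$ give $\bar w\ge cL^d\Psi(b)$. By (\ref{eq:haz}),
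\[p_i\le\Psi(b)e^{-b^2(1-\tilde\sigma_i)}\le\Psi(b)\exp\big(-c\,(|i-i^*|-1)_+^\gamma/L^\gamma\big).\]
So one may take $i=i^*+\lfloor L\mathbf c\rfloor$, where $\mathbf c$ has independent standard Cauchy coordinates.

\section{Miscellaneous results}\label{a:misc}

\noindent\textbf{(B.I)} \emph{Let $X^\circ$ satisfy {\rm(A1)}, and let the inequality in {\rm(A2)} hold for a pair $(t,r)$. There is a standard normal $\zeta$, jointly Gaussian with $X$, such that $\psi(s):=\Cov(X_s,\zeta)$ vanishes outside $B(t,r)$, $\psi(t)\ge\kappa r^H$, and $|\psi(s)-\psi(s')|\le K|s-s'|^H$.}

Indeed, take the normalized residual of $X_t$ given the values outside $B(t,r)$. For any standard normal $\zeta$ in the Gaussian space of $X$ and $\psi=\Cov(X_\cdot,\zeta)$, the Cameron--Martin formula reads
\begin{equation}\label{eq:CM}
\E F(X+\theta\psi)=\E\big[F(X)e^{\theta\zeta-\theta^2/2}\big],\qquad F\ge0 .
\end{equation}

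\noindent\textbf{(B.II)} \emph{Let $\sigma\not\equiv0$, $\PP(M\le x_0)>0$ and $x_1>x_0$. Then $w$ is Lipschitz on $[x_1,\infty)$, and $-w'(x)\le C(1+|x|)w(x)$ almost everywhere there.}

By Ehrhard's inequality \cite{Ehr}, $\Gamma(x):=\Phi^{-1}(\PP(M\le x))$ is concave on $[x_0,\infty)$. So $0\le\Gamma'\le C$ on $[x_1,\infty)$. Now use $-w'=\phi(\Gamma)\Gamma'$ and $\phi(\Gamma)\le(1+\Gamma_+)\Psi(\Gamma)$.

\medskip
\noindent\textbf{(B.III)} \emph{Let $b\ge1$. Let $Z$ be a continuous centered Gaussian field on a cube of side at most $b^{-1/H}$ in $\R^d$ or $\R^{2d}$, satisfying {\rm(A1)} with a constant $K'$. Let its variance be at most $v^2$, where $v\in[\frac12,2]$. Then, for $u\in[b/2,3b]$ and $s\in\R$,}
\[\PP(\sup Z>u+s/b)\le C(d,H,K')\,\Psi(u/v)\,e^{14s_--s_+/8}.\]

Regress $Z$ on its value at a point $t^*$ of maximal variance. The regression coefficients are at most $1$ in absolute value, so $\sup Z\le|Z(t^*)|+\Sigma$, where the supremum $\Sigma\ge0$ of the residual is independent of $Z(t^*)$. The probability is therefore at most $2\,\E\Psi((u+s/b-\Sigma)/v)$. Since $\Psi$ is log-concave,
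\begin{equation}\label{eq:haz}
\Psi(x+z)\le\Psi(x)e^{-z\phi(x)/\Psi(x)}\quad\text{for }z\in\R,\qquad\text{where }x\le\frac{\phi(x)}{\Psi(x)}\le x+1\text{ for }x\ge0 .
\end{equation}
Taking $x=u/v$ gives the bound $2\Psi(u/v)\,\E e^{\gamma(b\Sigma-s)}$ for some $\gamma\in[\frac18,14]$. Finally, $\E e^{14b\Sigma}\le C$ by Lemma~\ref{lem:osc}, applied to the rescaled residual.

\end{document}
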